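# The Freiheitssatz for cubes in free products of arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be arbitrary groups, and let $w\in A*B$ not be conjugate into $A$ or $B$. We prove that $A$ and $B$ embed in $(A*B)/\langle\langle w^m\rangle\rangle$ for every $m\ge 3$. This was known for $m\ge4$, and for $m=3$ only under extra hypotheses. It settles Howie's problem on proper powers for every exponent except $2$.

## 1. Introduction

Put $\Gamma=A*B$. Call an element *elliptic* if it is conjugate into $A$ or $B$. Howie [H87, Problem 6.2] asked whether the factors embed in $\Gamma/\langle\langle w^m\rangle\rangle$ whenever $w$ is non-elliptic and $m\ge2$. Chen [C, §1] records this as a conjecture. It fails for $m=1$.

The best previous results are as follows.

- **Arbitrary factors, $m\ge4$.** This is due to Howie [H89].
- **$m=3$, when no letter of $w$ has order 2.** This is due to Duncan and Howie [DH]. Chinyere [Ch] allowed a restricted occurrence of such letters. Howie and Shwartz [HS] treated certain relators induced from generalized triangle groups.
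- **Special factors, $m\ge2$.** The answer is positive for subgroups of $\mathrm{PSL}_2(\mathbb C)$ [BMS, FHR]. It is also positive for left-orderable groups [CL], which include the locally indicable ones.
- **$B=\mathbb Z$.** Klyachko and Lurye [KL] proved that $A$ embeds when $m\ge 2$ and $w$ has exponent sum $1$. The recent preprint [O] covers all nonzero exponent sums, even for $m=1$. It does not apply to exponent sum zero.

As far as I know, the case $m=3$ was open even for finite $A$ and $B$.

**Theorem 1.** *Let $A,B$ be arbitrary groups, $w\in A*B$ non-elliptic, and $m\ge3$. Then $A$ and $B$ embed in $(A*B)/\langle\langle w^m\rangle\rangle$, and the image of $w$ has order $m$.*

**Corollary 2.** *Let $G$ be any group, $F$ a free group, and $w\in G*F$ not conjugate into $G$. For $m\ge3$, the equation $w^m=1$ is solvable over $G$.*

If $w$ is conjugate into $F$, set the unknowns equal to $1$. Otherwise apply Theorem 1.

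I do not settle $m=2$. The method gives the following part of that case.

**Theorem 3.** *Let $w=a_1b_1\cdots a_kb_k$ be cyclically reduced. Suppose that $b_ib_j\ne1$ for all $i,j$, and that $a_i\ne a_j^{\pm1}$ for some $i,j$. Then the conclusion of Theorem 1 also holds for $m=2$.*

**Method.** The plan resembles that of Klyachko and Lurye [KL]. They put the relator in a minimal normal form, using the heights given by the exponent sum. They then place $m$ cars on each face of a diagram and add the car-crash count to the weight test. The relations at vertices exclude the configurations that remain.

We have no exponent sum. Instead we use heights whose direction is reversed by every letter, so that involutions cause no inconsistency (§4). This is a twisted relative of the stackings of [LW, CL]. We call the extremal points *marks*. Identity (2) below adds a count of marks to the weight test. Positive curvature forces $w$ into a small subgroup, where representations in $\mathrm{PSL}_2(\mathbb C)$ apply (§3).

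## 2. Diagrams

A *letter* is a nontrivial element of $A$ or $B$. A word is *reduced* if consecutive letters lie in different factors. It is *cyclically reduced* if it also has positive even length. Finite subgroups of $\Gamma$ are conjugate into factors, and conjugate cyclically reduced words are cyclic permutations of each other [LS, Ch. IV]. We also use the following result.

**Theorem 2.1 (Duncan–Howie [DH]).** *Let $\omega$ be a word of length at least 2 in a free group, cyclically reduced in the usual sense and not a proper power. Some cyclic permutation of $\omega$ has the form $\omega_1\omega_2$, where each $\omega_j$ occurs exactly once as a cyclic subword of $\omega$ and does not occur as a cyclic subword of $\omega^{-1}$.*

A *diagram* is a finite connected graph in the oriented sphere, with at least one edge, whose corners are labelled by letters. The corners at a vertex lie in one factor, and adjacent vertices use different factors.

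The label of a vertex is the product of its corners, read clockwise. A path along the boundary of a face spells the corners that it passes, inverted if it runs clockwise. The label of the face is the word spelled by one anticlockwise circuit.

Let $N\trianglelefteq H\le\Gamma$. Assume that no nontrivial element of $N$ is elliptic, and that every non-elliptic element of $H$ is conjugate in $H$ to a cyclically reduced word. We consider diagrams in which each face has a base point on its boundary, from which its label represents an element of $H$.

A vertex is *regular* if its label is $1$. A face is *regular* if its label lies in $N$. Given an edge, travel from the base point of the face on one side to the edge, cross it, and continue to the base point of the face on the other side. The edge is *aligned* if this path spells an element of $H$.

A *bad diagram* is one with no aligned edge and exactly one irregular cell (a vertex or a face).

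**Lemma 2.2.** *If there is no bad diagram, then $A$, $B$ and $H/N$ embed in $\Gamma/\langle\langle N\rangle\rangle$.*

*Proof.* Call an element of $\langle\langle N\rangle\rangle$ a *witness* if it is a letter or lies in $H\setminus N$. Suppose there is a witness. Choose one, $g$, that is a product of the least possible number $n$ of conjugates of elements of $N$. If $g$ is elliptic, we may take it to be a letter.

The standard construction [H89, Part I] represents this product by a spherical picture. It has $n$ discs labelled in $N$, and one further disc or puncture for $g$.

Suppose the picture is disconnected. Take an innermost component away from $g$. Its outer label $g'$ lies in a factor. If $g'=1$, deleting the component lowers $n$. So $g'$ is a witness and the component contains all $n$ discs; replace $g$ by $g'$. We may therefore assume the picture is connected. Its dual is a diagram with $n$ regular faces and one irregular cell.

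Suppose an aligned edge separates two different faces. Deleting it merges them into a region with label in $H$. This label lies in $N$ exactly when both faces were regular. Hence some witness is a product of $n-1$ conjugates, which is impossible.

Suppose an aligned edge has the same face $F$ on both sides. Deleting it leaves two components $\Delta_1,\Delta_2$. The label of $F$ is $h_1h_2$, where $h_i\in H$ is conjugate to the nonempty reduced word read around $\Delta_i$. If $\Delta_i$ has no irregular cell, then $h_i$ is a product of $n_i\ge1$ conjugates of elements of $N$, one for each face that $\Delta_i$ encloses.

If $F$ is irregular, then $n_1,n_2<n$. Hence $h_1,h_2\in N$, a contradiction. If $F$ is regular, say that $\Delta_1$ has no irregular cell. Then $h_1\in N$, so $h_2\in N$, and discarding $\Delta_1$ lowers $n$. ∎

In a bad diagram, erase the regular vertices of degree 2. Call the resulting edges *arcs*. The two *sides* of an arc, read in the same direction, spell the same word. In each application such agreements have bounded length, so some vertex survives. From now on, vertices and corners are those that survive.

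Regular vertices now have degree at least 3. At a regular trivalent vertex no two corners are mutually inverse. Thus:

> (★) The agreement between the two sides of an arc cannot be prolonged at an end that is a regular trivalent vertex.

Write $s(F)$ for the number of sides of a face and $d(\tau)$ for the degree of a vertex. Euler's formula gives the weight test
$$\sum_F\bigl(6-s(F)\bigr)+\sum_\tau\bigl(6-2d(\tau)\bigr)=12.\tag{1}$$
The irregular cell contributes at most 5. So **a bad diagram has a regular face with fewer than six sides**.

## 3. Exceptional words

Call a non-elliptic element *exceptional* if it lies in a subgroup $\langle C,\iota\rangle$, where $\iota$ is an involution and $C$ is a cyclic or finite dihedral subgroup of a conjugate of a factor.

This section adapts the clique method of [HS]. The first lemma uses the trace polynomials of [BMS, FHR], as in the known spelling theorems for generalized triangle groups.

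**Lemma 3.1.** *Let $C_1,C_2$ be cyclic or finite dihedral groups. Let $w\in C_1*C_2$ not be conjugate into either factor, let $m\ge3$, and let $N$ be the normal closure of $w^m$. Then every nontrivial element of $N$ has at least six syllables after cyclic reduction, and $w$ has order $m$ modulo $N$.*

*Proof.* Embed each $C_i$ in $\mathrm{PSL}_2(\mathbb C)$. These groups are countable, so after conjugation all their nontrivial elements have nonzero lower-left entry. Put $T=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. Define $\rho:C_1*C_2\to \mathrm{SL}_2(\mathbb C[x])/\{\pm I\}$ by $\rho(c)=c$ on $C_1$ and $\rho(c)=TcT^{-1}$ on $C_2$.

Let $h$ have $2j$ syllables, the first in $C_1$. The matrix unit $E=e_{12}$ satisfies $EgE=g_{21}E$. It follows that $\operatorname{tr}\rho(h)$ has degree $2j$ and the lower-left entry of $\rho(h)$ has degree $2j-1$. Up to sign, both leading coefficients equal the product of the lower-left entries of the syllables.

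Let $f$ be the trace of a lift of $\rho(w)$, and put
$$P=\prod_{i=1}^{m-1}\bigl(f-2\cos(i\pi/m)\bigr).$$
Then $\deg P\ge4$. By Cayley–Hamilton, $\rho(w^m)$ is scalar modulo $P$. Hence $P$ divides the lower-left entry of $\rho(h)$ for every $h\in N$. This excludes nontrivial elements of $C_1\cup C_2$, and otherwise forces $j\ge3$.

Finally, specialize $x$ so that $f=2\cos(\pi/m)$. This sends $w$ to an element of order $m$. ∎

**Proposition 3.2.** *Theorem 1 holds for exceptional $w$.*

*Proof.* After conjugation, $C$ lies in one factor and the reduced word $\iota$ begins in the other. Let $\mathcal C$ consist of $C$ and all subgroups of order 2 of the factors that are not contained in $C$.

Consider triples $(C_1,V,C_2)$, with $C_i\in\mathcal C$ and $V$ a word, such that:

- $c_1Vc_2V^{-1}$ is cyclically reduced for nontrivial $c_i\in C_i$;
- $w$ lies in $H=C_1*VC_2V^{-1}$.

Such triples exist. Choose one with $\ell=|V|+1$ least. Let $N$ be the normal closure of $w^m$ in $H$. By Lemmas 2.2 and 3.1, it suffices to exclude bad diagrams.

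Face labels are products of words $c_1Vc_2V^{-1}$, and so are their inverses, cyclically. Number their letters modulo $2\ell$, with the $c_1$'s in position $0$. An *overlap* is a pair of equal subwords of powers of such words. Its *shift* is the difference of their positions. Each arc gives an overlap with even shift. This shift is nonzero modulo $2\ell$, because the arc is not aligned. In particular $\ell>1$.

For $d\mid\ell$, obtain a cyclic word $y_d$ from $c_1Vc_2V^{-1}$ as follows. Replace every letter of $C$ whose position is divisible by $d$ with a new self-inverse symbol $*$. The result does not depend on $c_1,c_2$.

Call $d$ *rigid* if every overlap of at least $2d$ letters has shift divisible by $2d$. Such an overlap is then also an overlap of $y_d$ with itself. The divisor $1$ is rigid. Let $d$ be the largest rigid proper divisor of $\ell$, and let $2d'$ be the least period of $y_d$ that is divisible by $2d$.

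Suppose $d'=d$. Reflection in position $0$ inverts $y_d$, and so reflection in position $d$ does too. The symbol in position $d$ is therefore self-inverse, and determines a group $C_3\in\mathcal C$. Let $V_1$ consist of the first $d-1$ letters of $V$. Periodicity gives $H\le C_1*V_1C_3V_1^{-1}$, contrary to the choice of $\ell$.

So $d'>d$. The shift of an overlap of at least $2d'$ letters is divisible by $2d$ and is a period of $y_d$. Hence $d'$ is rigid, and so $d'=\ell$.

Cut $y_d$ into $\ell/d\ge2$ segments of length $2d$, and regard it as a positive word in these segments. It is not a proper power, so Theorem 2.1 splits it as $\omega_1\omega_2$. An overlap containing either $\omega_j$ has shift divisible by $2d$, and hence has shift $0$.

Every face therefore has a corner in each copy of $\omega_1$ and in each copy of $\omega_2$. By Lemma 3.1, regular faces have at least six sides. This contradicts (1). ∎

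## 4. A normal form

Let $w=x_1\cdots x_L$ be cyclically reduced and not a proper power, with $x_1\in A$. Extend it periodically to $W=(x_t)_{t\in\mathbb Z}$. The *cut* $t$ lies between $x_t$ and $x_{t+1}$. An interval of cuts $[i,j]$, with $i\le j$, spells $x_{i+1}\cdots x_j$.

A *match* is a pair $(I,g)$, where $I$ is an interval of cuts and $g$ is one of the following:

- a *translation* $g(t)=t+a$, with $a$ even and $L\nmid a$, such that $I$ and $gI$ spell the same word;
- a *reflection* $g(t)=a-t$, with $a$ odd, such that $I$ and $gI$ spell inverse words.

The intervals $I$ and $gI$ are its *sides*.

A *marking* is an $L$-periodic set $M$ of cuts, called *marks*, that contains both even and odd cuts. For a match put $M_1=I\cap M$ and $M_2=I\cap g^{-1}M$.

- The match is *tied* if $M_1=M_2$.
- It is *separated* if one of $M_1,M_2$ contains no odd cut and the other contains no even cut.

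A marking is *good* if every match is tied or separated. The words between consecutive marks are its *blocks*.

**Proposition 4.1.** *There are words $X,Y$ of odd length and a good marking whose blocks are alternately $X^{\pm1}$ and $Y^{\pm1}$. Thus, up to cyclic permutation,*
$$w=X^{\pm1}Y^{\pm1}\cdots X^{\pm1}Y^{\pm1}.$$

*Proof.* The marking $\mathbb Z$ is good. Choose a good marking $M$ with the fewest marks per period.

Give the blocks real weights so that equal or inverse words have equal weights, and the total over a period is zero. Partial sums define an $L$-periodic function $f:M\to\mathbb R$. Put $h(t)=(-1)^tf(t)$.

Adding a constant to $f$ moves $h$ in opposite directions on even and odd marks. We may therefore assume that $h$ has the same maximum on both. The set $M'$ where this maximum is attained is a marking. We claim that it is good.

Separated matches remain separated. Let $(I,g)$ be tied for $M$. Put $\varepsilon=1$ for a translation and $\varepsilon=-1$ for a reflection. The map $g$ carries each block inside $I$ to an equal or inverse block. So $f(t)-\varepsilon f(gt)$ is a constant $\delta$ on $I\cap M$. Since $(-1)^{gt}=\varepsilon(-1)^t$,
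$$h(t)-h(gt)=(-1)^t\delta\qquad(t\in I\cap M).$$
If $\delta=0$, the match is tied for $M'$. If $\delta>0$, then $t\in M'$ forces $t$ to be even, and $gt\in M'$ forces $t$ to be odd. So the match is separated for $M'$. The case $\delta<0$ is symmetric. This proves the claim.

By minimality $M'=M$. Thus, for every choice of weights, the blocks between two marks of equal parity have total weight zero.

Every nonempty stretch between marks of equal parity must therefore contain every block, up to inversion. Otherwise we could give its blocks weight $1$ and use a missing block to make the total over a period zero.

If one block had even length, all blocks would now have that length, and all marks would have the same parity. So all blocks have odd length. Any two consecutive blocks $X,Y$ then represent all blocks up to inversion. They alternate, because $X^{\pm1}$ and $Y^{\pm1}$ begin in different factors. ∎

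## 5. Two lemmas on equations

**Lemma 5.1.** *Suppose $s^2=g_1g_2g_3$ in $\Gamma$, where the $g_i$ are nontrivial elements of finite order and two of them are involutions. Then every non-elliptic element of $K=\langle s,g_1,g_2,g_3\rangle$ is exceptional.*

*Proof.* Let $\Sigma$ be a projective plane with three holes. Join a $K(A,1)$ to a $K(B,1)$ by an interval. The equation defines a map from $\Sigma$ to this space, under which $\pi_1\Sigma$ has image $K$. The $g_i$ are elliptic, so we may assume that $\partial\Sigma$ avoids the midpoint of the interval and that the map is transverse to it.

The preimage of the midpoint consists of two-sided simple closed curves. Each bounds a disc in the projective plane. No such disc contains exactly one hole, since $g_i\ne1$.

Suppose none of these discs contains a hole. Then the complement of the outermost discs carries $\pi_1\Sigma$ and maps to one side of the midpoint. In this case $K$ is conjugate into a factor.

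Otherwise, collapse a curve whose disc contains $k\ge2$ holes. The map factors through the wedge of a sphere with $k$ holes and a projective plane with $3-k$ holes.

If $k=3$, the image of the first piece is generated by two involutions whose product has finite order. The image of the second has order at most 2.

If $k=2$, the first piece is an annulus, and its image has order 2. The second is a Möbius band whose boundary maps to an element of finite order, so its image is finite cyclic.

In both cases $K$ is generated by a finite cyclic or dihedral group and an element of order at most 2. ∎

**Lemma 5.2.** *Let $\lambda,\kappa$ be words of odd length with $\lambda\kappa$ cyclically reduced. Suppose $\lambda^2\ne1$ and $j\ge2$. If $(\lambda\kappa)^j\lambda$ is conjugate to its inverse, then $j=2$ and $\lambda^3=1$.*

*Proof.* Write $\lambda=T\lambda_0T^{-1}$ with $T$ as long as possible, and replace $\lambda,\kappa$ by $\lambda_0,T^{-1}\kappa T$. The first letter $p$ and last letter $q$ of $\lambda$ now satisfy $c:=qp\ne1$.

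Write $(\lambda\kappa)^j\lambda=y_0\cdots y_n$. This word has period $\pi=|\lambda\kappa|$, and $n=j\pi+|\lambda|-1$. It is conjugate to the cyclically reduced word $c\,y_1\cdots y_{n-1}$. By hypothesis, some reflection $t\mapsto a-t \pmod n$, with $0<a\le n$, takes each letter of the latter word to its inverse. In particular $y_a=c^{-1}$ if $a<n$.

If $a>\pi$, then $y_a=y_{a-\pi}=y_\pi^{-1}=p^{-1}$. This gives $c=p$ if $a<n$, and $c=1$ if $a=n$. Both are impossible.

If $a<n-\pi$, then $c^{-1}=y_a=y_{a+\pi}=y_{n-\pi}^{-1}=q^{-1}$. This is also impossible.

So $n-\pi\le a\le\pi$. Hence $j=2$, $|\lambda|=1$ and $a=\pi$. Then $p=y_\pi=c^{-1}=p^{-2}$. ∎

## 6. Proof of Theorem 1

Replace $w$ by a conjugate of a root, and $m$ by the corresponding multiple. We may then assume that $w$ is as in §4. By Proposition 3.2 we may also assume that $w$ is not exceptional. Take $H=\langle w\rangle$ and $N=\langle w^m\rangle$, and suppose there is a bad diagram.

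Each face has label $w^k$ with $k\neq0$, and $|k|\ge3$ if the face is regular. Its *forward* direction is anticlockwise if $k>0$ and clockwise if $k<0$. In that direction it reads along $W$.

Each arc determines a match. It is a reflection if the two faces have the same sign, and a translation otherwise. The condition $L\nmid a$ holds because no edge is aligned.

Every match has fewer than $L$ letters, since otherwise it extends to all of $W$. For a translation, this would make $w$ a proper power. For a reflection, it would make $w$ a product of two involutions, and hence exceptional.

Fix a marking as in Proposition 4.1, with $2r$ blocks per period. Its marks alternate in parity. So **each side of a separated match contains at most one mark**.

### 6.1. Neither $X$ nor $Y$ is an involution

The four words $X^{\pm1},Y^{\pm1}$ are distinct. Apply Theorem 2.1 to $w$, viewed as a word in free generators $X,Y$.

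A match with a side containing $\omega_j$ is tied. It therefore carries $\omega_j$, block by block, to another occurrence of $\omega_j$ or to an occurrence of $\omega_j^{-1}$. Neither exists. So each face has at least two corners per period, which contradicts (1).

From now on we may assume that $Y$ is an involution. Then $X$ is not elliptic, since $w$ is not exceptional. Write
$$X=U\,p\,z\,q\,U^{-1},$$
where $p,q$ are letters, $qp\ne1$, and $z$ has odd length. Call the subword $(pzq)^{\pm1}$ of a block $X^{\pm1}$ its *core*.

**Lemma 6.1.** *A match that is not separated extends to a maximal match that starts just after one core and ends just before another. It contains at most $r-1$ cores.*

*Proof.* The maximal extension is not separated, so it is tied and contains a mark. Compare the blocks beyond its last mark on the two sides, read in corresponding directions.

They begin in the same factor, and they differ by maximality. Since $Y=Y^{-1}$, they are $X$ and $X^{-1}$, whose longest common prefix is $U$. The same argument applies at the other end. If the match contained $r$ cores, it would have at least $L$ letters. ∎

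### 6.2. The case $r\ge2$

Call a side *long* if its match is not separated. Choose one interior cut in each core. A long side contains at most $r-1$ chosen cuts. Any other side contains at most one.

A regular face contains at least $3r$ chosen cuts. If it has $j\le3$ long sides, then
$$s(F)\ge j+3r-j(r-1)=3r-j(r-2)\ge6.$$
So a regular face with $s(F)<6$ has at least four long sides. If $s(F)=4$, all four corners lie between long sides. If $s(F)=5$, at least three do.

A corner between two long sides cannot be at a regular trivalent vertex. By (★) and Lemma 6.1, it would be both the first and the last letter of a core.

In (1), move $\frac12$ from the face to the vertex at each such corner. Every regular face now contributes at most $0$. So does every regular vertex, because $6-\frac32d\le0$ for $d\ge4$. The irregular cell contributes at most 5. This is a contradiction.

### 6.3. The case $r=1$: the combined count

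We may now write $w=uv$, with $u=UpzqU^{-1}$ and $v=v^{-1}$. Put $\iota=U^{-1}vU$ and $c=qp$. There are two kinds of mark: beginnings and ends of $u$.

By Lemma 6.1, a match that is not separated lies inside a copy of $\iota$. Also, **every translation is separated**, since it cannot carry a mark to a mark of the same parity.

Let $\mu(e)$ be the total number of marks on the two sides of an arc $e$. Let $\mu(F)=2|k|$ be the number of marks on a face labelled $w^k$. Adding the count of marks to (1) gives
$$\sum_F\bigl(6-\mu(F)\bigr)+\sum_e\bigl(\mu(e)-2\bigr)+\sum_\tau\bigl(6-2d(\tau)\bigr)=12.\tag{2}$$

Call an arc *special* if one of its sides has two marks. Both sides then lie in copies of $\iota$ and contain $v$. Its match is a reflection, and $\mu(e)=4$. All other arcs have $\mu(e)\le2$.

Two special sides are never consecutive in a face, because successive copies of $\iota$ are separated by a core. So at most half of the arc ends at any vertex are special.

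In (2), move $1$ from each special arc to each of its two ends. The irregular cell contributes at most 5. The only other positive terms come from regular trivalent vertices at the end of a special arc. Call these vertices *critical*. Each contributes $1$.

By (★), the special arc at a critical vertex is flanked by corners in positions $p$ and $q$. These lie on faces of the same sign. Call the other two arcs the *$p$-arc*, which has a side starting just after $p$, and the *$q$-arc*, which has a side ending just before $q$. Both contain an interior cut of a core, so both are separated.

The vertex relation says that the third corner reads $c$ when passed from the $q$-arc to the $p$-arc.

Join critical vertices along arcs with $\mu\le1$. The components are paths and cycles. Give each component the contributions of all arcs with $\mu\le1$ that meet it. Each such arc contributes at most $-1$, and none is used twice.

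The total of a component can be positive only if it is a *chain*
$$e_0,\ \tau_1,\ e_1,\ \dots,\ \tau_k,\ e_k\qquad(k\ge1)$$
of critical vertices and non-special arcs, with $\mu(e_0)=\mu(e_k)=2$ and $\mu(e_i)=1$ otherwise. By (2), a chain exists. We show that this is impossible.

### 6.4. There is no chain with $k\ge2$

Give each corner the *type* $u$ or $v$, according to the block that contains it. Separated arcs have the following property.

> (S) Each side has at most one mark. If both sides have one, the marks are of different kinds for a translation and of the same kind for a reflection.

Call an end of an arc *mixed* if its two flanking corners have different types. The type changes along a side exactly when that side has a mark. So (S) implies:

> (T) If $\mu(e)=2$, both ends of $e$ are mixed. If $\mu(e)=1$, exactly one end is mixed.

The corners $p$ and $q$ have type $u$. By (T), the third corner at $\tau_1$ has type $v$, and the third corner at $\tau_2$ has type $u$. Hence $k\ge3$, and the third corner at $\tau_3$ has type $v$.

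Let $F$ be the face containing the third corner at $\tau_2$. The $p$-arc of $\tau_2$ leads to a vertex $\tau'\in\{\tau_1,\tau_3\}$. Let $S$ be its side following $p$, and let $S'$ be its other side, on $F$.

Suppose $S$ ends at the third corner of $\tau'$. That corner has type $v$, so $S$ spells at least $zqU^{-1}$. Then $S'$ has no mark. It runs between two corners in one copy of $u$, one of which is $p$ or $q$. So it has fewer than $|zqU^{-1}|$ letters, a contradiction.

Therefore $S'$ ends at the third corner of $\tau'$ and carries the mark. The side $S$ ends at the corner $q$ of $\tau'$ and spells $z$. The symmetric statement holds for the $q$-arc of $\tau_2$.

So $F$ contains the third corners at $\tau_1,\tau_2,\tau_3$. In one direction it spells $czczc$ there, and the middle subword $zcz$ contains two marks.

Since $\mu(e_0)=2$, the side of $e_0$ next to $p$ or $q$ reaches a mark, and so passes through $z$. Thus $F$ spells $zczczc$ or $czczcz$. The middle $zcz$ therefore recurs with shift $|z|+1<L$. This gives a translation with two marks on one side, which is impossible.

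### 6.5. There is no chain with $k=1$

Now the $p$-arc and the $q$-arc of one critical vertex both have $\mu=2$. By (T), the third corner has type $v$. We show that $w$ is exceptional.

**Case 1: the third face has the same sign as the other two.** Its corner reads $c^{-1}$ in the forward direction, and both arcs are reflections.

By (S), both sides of the $p$-arc contain an end of $u$. After shifting one side by a multiple of $L$, they contain the same cut. Together they then cover the interval from just after $p$ to just before the third corner. The reflection preserves this interval, so it spells an involution $\gamma$.

In the same way, the word from the third corner to the next $q$ is an involution $\gamma'$. Let $s$ be the cyclic permutation of $w$ that starts at $q$. Then
$$s^2=q\,\iota\,p\,\gamma\,c^{-1}\gamma'=(q\iota q^{-1})(c\gamma c^{-1})\gamma'.$$
By Lemma 5.1, $w$ is exceptional.

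**Case 2: the third face has the opposite sign.** Both arcs are translations. Write $v=v_1cv_2$, displaying the third corner.

One side of the $q$-arc spells a suffix of $v$ followed by $Upz$. The other spells a suffix of $u$ followed by $v_1$. Hence one of the following holds:

- $Upz=\beta v_1$, where $\beta$ is a *border* of $u$, that is, both a proper prefix and a suffix;
- $v_1=\gamma\,Upz$, where $\gamma$ is a border of $v$.

The border has odd length, because the match is separated. Since $v=v^{-1}$, a nonempty border of $v$ is an involution.

Likewise, the $p$-arc gives $zqU^{-1}=v_2\beta'$ or $v_2=zqU^{-1}\gamma'$, with $\beta'$ a border of $u$ or $\gamma'$ a border of $v$. Since $u^2=Upz\cdot c\cdot zqU^{-1}$, we obtain
$$u^2=\delta\,v\,\delta',\qquad \delta\in\{\beta,\gamma\},\quad\delta'\in\{\beta',\gamma'\}.\tag{3}$$

If $\beta$ is a border of $u$ of odd length, then $u$ has the even period $|u|-|\beta|$. So there are words $\lambda,\kappa$ of odd length and an integer $i\ge0$ with
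$$u=(\lambda\kappa)^{i+1}\lambda,\qquad \beta=(\lambda\kappa)^i\lambda.\tag{4}$$

*(a) Suppose $u^2=\gamma v\gamma'$.* Lemma 5.1 shows that $w=uv$ is exceptional.

*(b) Suppose $u^2=\beta v\beta'$.* Assume first that $|\beta|<|\beta'|$, and write $\beta'=\beta\xi$. Then $\xi$ is a suffix of $u$. It is also a prefix of $v_1$, because $\beta'$ is a prefix of $u$ of length at most $|Upz|$.

So the square $\xi\xi$ is centred at the end of $u$. This gives a translation with the same mark on both sides, contrary to (S). The case $|\beta|>|\beta'|$ is symmetric. Hence $\beta=\beta'$, and (3) and (4) give
$$v=\kappa\lambda^2\kappa.$$

If $\lambda^2=1$, then $\kappa^4=1$. Otherwise the reduced form of $\lambda^2$ begins and ends in the same factor as $\lambda$. Comparing the reduced forms of $v$ and $v^{-1}$ then gives $\kappa^2=\lambda^4=1$. In both cases $w\in\langle\kappa,\lambda\rangle$ is exceptional.

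*(c) Suppose $u^2=\beta v\gamma'$.* (The case $u^2=\gamma v\beta'$ is symmetric.) The element $\beta^{-1}u^2$ is a product of two involutions, so it is conjugate to its inverse. By (4), it is conjugate to $(\lambda\kappa)^{i+2}\lambda$.

- If $\lambda^2\ne1$, Lemma 5.2 gives $i=0$ and $\beta^3=\lambda^3=1$.
- If $\lambda^2=1$ and $i=0$, then $\beta^2=1$.
- If $\lambda^2=1$ and $i\ge1$, the element is conjugate to $(\kappa\lambda)^{i+1}\kappa$. Here $\kappa^2\ne1$, since $u^2\ne1$. Lemma 5.2 gives $i=1$ and $\kappa^3=1$, so $\beta=\lambda\kappa\lambda$ has order 3.

Thus $\beta$ has finite order. Lemma 5.1, applied to (3), shows that $w=uv$ is exceptional.

Each case contradicts our assumption on $w$. So there is no chain, and hence no bad diagram. Lemma 2.2 completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

By Theorem 1 we may assume that $w$ is not a proper power. Choose $A$-letters $a,a'$ of $w$ with $a'\ne a^{\pm1}$. Order the letters of $w$ so that $a$ is largest and $a'$ is smallest.

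Among the even cuts, mark those at which the forward infinite word is lexicographically largest, and those at which it is smallest. This gives two marks per period, of two kinds, followed by $a$ and $a'$ respectively. We check that every match satisfies (S).

For a translation, the infinite words at $t$ and $gt$ are distinct, and they compare in the same way for all $t\in I$. So one side has no smallest mark and the other has no largest mark.

A reflection contains no $B$-letter, by hypothesis. So it has at most one letter, and each side has at most one even cut. If both sides have marks, the letters after them are mutually inverse. The marks are then of the same kind.

Now suppose there is a bad diagram for $H=\langle w\rangle$ and $N=\langle w^2\rangle$. Define types using the two intervals between the marks, and let $t(\tau)$ count the mixed ends at a vertex $\tau$. By (T), $\sum_e\mu(e)\le\sum_\tau t(\tau)$. Euler's formula then gives
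$$\sum_F\bigl(4-\mu(F)\bigr)+\sum_\tau\bigl(4-2d(\tau)+t(\tau)\bigr)\ge8.$$

The number $t(\tau)$ is even and at most $d(\tau)$. So every regular cell contributes at most $0$, and the irregular cell contributes at most 3. This is a contradiction, and Lemma 2.2 applies. ∎
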